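\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[a4paper,top=3cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathscr L}
\newcommand{\free}{\mathfrak F}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Transport by contact BV fields in CC spaces]{Transport by contact vector fields with bounded variation in Carnot-Carath\'eodory spaces}
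\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that bounded solutions of the transport equation are renormalized when the velocity is a contact vector field with bounded horizontal variation and absolutely continuous divergence. The result holds in every equiregular Carnot-Carath\'eodory space and for all real analytic H\"ormander vector fields. It extends Ambrosio's $BV$ theorem to sub-Riemannian geometry, where only Sobolev velocities in Carnot groups had been treated, and it yields existence and uniqueness of regular Lagrangian flows.
\end{abstract}
\maketitle

\section{Introduction}

Since the work of DiPerna and Lions \cite{DL}, the study of the transport equation
\begin{equation}\label{eq:transport}
\partial_tf+b\cdot\nabla f=c,\qquad\text{where }b\cdot\nabla f\coloneqq\dive(fb)-f\dive b,
\end{equation}
with a nonsmooth velocity $b$ has rested on the {\em renormalization property}: weak solutions obey the chain rule. This property gives uniqueness for the equation and allows one to construct a flow of $b$. It was proved in \cite{DL} for Sobolev velocities, and by Ambrosio \cite{Amb04} for velocities with bounded variation ($BV$) and absolutely continuous divergence.

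A sub-Riemannian counterpart of this theory has appeared only recently. In a {\em Carnot-Carath\'eodory (CC) space}, regularity is measured along a family $X=(X_1,\dots,X_m)$ of smooth {\em horizontal} vector fields satisfying H\"ormander's condition. The natural velocities are the {\em contact} vector fields, whose commutators with horizontal fields are again horizontal. Ambrosio, Somma, Verzellesi and Vittone \cite{ASVV} proved renormalization for contact fields with horizontal Sobolev regularity in Heisenberg groups, and they showed that this class is not contained in Euclidean $BV$. Somma, Verzellesi and Vittone \cite{SVV} extended the result to Carnot groups. To our knowledge, the $BV$ case has remained open even in the first Heisenberg group, and general CC spaces have not been treated even in the Sobolev case. In this paper we settle both questions for equiregular spaces, and for many others.

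Let $\Omega\subseteq\R^n$ be open, $n\geq2$, and let $I\subseteq\R$ be an open interval. We write $b_t=b(t,\cdot)$. Commutators are understood in the sense of distributions.

\begin{definition}\label{def:contact}
We say that $b\in L^1_{loc}(I\times\Omega;\R^n)$ is a {\em contact vector field with locally bounded $X$-variation} if there is a weakly measurable family $(A_t)_{t\in I}$ of $m\times m$ matrices of Radon measures in $\Omega$ such that $t\mapsto|A_t|(K)$ is locally integrable for every compact $K\subset\Omega$ and, for a.e.\ $t$,
\begin{equation}\label{eq:contact}
[X_j,b_t]=\sum_{k=1}^m(A_t)_{kj}\,X_k\qquad\text{for }j=1,\dots,m.
\end{equation}
\end{definition}

If $X$ consists of the coordinate vector fields, then $A_t=Db_t$. The horizontal Sobolev case is the one in which the measures $A_t$ are absolutely continuous. We denote by $Q(p)$ the homogeneous dimension at $p$, see \eqref{eq:Q}. Our main result is the following.

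\begin{theorem}\label{teo:main}
Let $X$ be smooth H\"ormander vector fields in $\Omega$ such that $Q$ is constant almost everywhere. Let $b$ be a contact vector field with locally bounded $X$-variation and with $\dive b\in L^1_{loc}(I\times\Omega)$. If $f\in L^\infty_{loc}(I\times\Omega;\R^N)$ and $c\in L^1_{loc}(I\times\Omega;\R^N)$ satisfy \eqref{eq:transport}, then
\[
\partial_t\beta(f)+b\cdot\nabla\beta(f)=\nabla\beta(f)\cdot c\qquad\text{for every }\beta\in C^1(\R^N).
\]
\end{theorem}

The assumption on $Q$ holds in every equiregular CC space, and in particular in every Carnot group. It also holds whenever $X$ is real analytic and $\Omega$ is connected, for instance for the Grushin and Martinet structures. The fields $X_j$ need not be linearly independent. We do not know whether the assumption on $Q$ can be removed. The usual consequences of renormalization follow; the notion of regular Lagrangian flow is recalled in Section \ref{sec:applications}.

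\begin{corollary}\label{cor:flow}
Let $X$ and $b$ be as in Theorem \ref{teo:main}, with $\Omega=\R^n$ and $I=(0,T)$. Assume that $\int_0^T|A_t|(K)\,dt<\infty$ for every compact set $K$ and that
\[
\dive b\in L^1(0,T;L^\infty),\qquad\frac{|b|}{1+|x|}\in L^1(0,T;L^1)+L^1(0,T;L^\infty).
\]
Then, for every initial datum in $L^1\cap L^\infty$, the equation $\partial_tf+\dive(fb)=0$ has exactly one solution in $L^\infty(0,T;L^1\cap L^\infty)$. Moreover, $b$ has a unique regular Lagrangian flow.
\end{corollary}

Let us describe the proof. As in \cite{Bouchut,Amb04}, the defect in the chain rule is a measure that can be estimated with any smoothing kernel $\rho$, and the point is to adapt $\rho$ to the polar matrix $M$ of the singular part of the derivative. In $\R^n$ the defect is bounded in terms of $\int|Mz\cdot\nabla\rho|\,dz$. An observation of Alberti (see \cite{Amb08}) shows that this integral becomes small if $\rho$ is averaged along the flow of $M$. In a CC space, however, the difference quotient of $b$ is an integral of $A$ along a horizontal curve, with weights that change along the curve (Lemma \ref{lem:path}). Alberti's averaging controls such an integral only if $A$ is almost constant at the scale of the kernel.

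To deal with this we use the idea behind the fine theory of $BV_X$ functions of Don and Vittone \cite{DV}. They control oscillations on small balls by the Poincar\'e inequality alone, and they study rescalings in adapted exponential coordinates, where the vector fields change with the scale and converge to those of a Carnot group. Among other things, they obtain a first-order expansion at Lebesgue almost every point. We apply this approach at the {\em singular} points where $M$ has rank at least two. There a $BV_X$ map still has a first-order expansion in an averaged sense, with a gradient that is a scale-dependent multiple of $M$ (Theorem \ref{teo:expansion}). This is enough for Alberti's averaging to apply. In particular we need no analogue of Alberti's rank-one theorem, which in Carnot groups was proved in \cite{DGMV}.

At the remaining singular points the assumption on the divergence forces $M^2=0$. A change of horizontal frame then makes $M$ as small as we like. To profit from this, we need kernels whose constants do not depend on the frame. We obtain them by projecting a fixed kernel from the free Carnot group, in the spirit of the lifting technique of \cite{RS}.

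Here is the plan of the paper. Section \ref{sec:prelim} contains the material we need on tangent groups (Section \ref{sec:CC}), horizontal flows (Section \ref{sec:flows}), $BV_X$ functions (Section \ref{sec:BV}) and contact vector fields (Section \ref{sec:contact}). Theorem \ref{teo:main} is proved in Section \ref{sec:proofs}. In Section \ref{sec:applications} we prove Corollary \ref{cor:flow} and discuss Heisenberg groups. Two technical lemmas are proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

Matrices carry the Hilbert-Schmidt norm, and the constant $C$ may change from line to line.

\subsection{Carnot-Carath\'eodory spaces and tangent groups}\label{sec:CC}
Let $\free=\bigoplus_{l\geq1}\free_l$ be the free Lie algebra generated by $\free_1=\R^m$, and let $Z\mapsto X_Z$ be the Lie algebra homomorphism with $X_{e_j}=X_j$. Thus $X_v=\sum_jv_jX_j$ for $v\in\R^m$. Set $\mathcal L^0(p)=\{0\}$ and $\mathcal L^l(p)=\{X_Z(p):Z\in\free_1\oplus\dots\oplus\free_l\}$. H\"ormander's condition says that, for every $p$, one has $\mathcal L^l(p)=\R^n$ for some $l$. The {\em homogeneous dimension} at $p$ is
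\begin{equation}\label{eq:Q}
Q(p)\coloneqq\sum_{l\geq0}\big(n-\dim\mathcal L^l(p)\big).
\end{equation}
It is the least total degree of homogeneous $Z_1,\dots,Z_n\in\free$ such that $X_{Z_1}(p),\dots,X_{Z_n}(p)$ is a basis of $\R^n$. The space is {\em equiregular} if each $\dim\mathcal L^l$ is constant.

Until the last step of the proof of Theorem \ref{teo:main}, we assume that {\em the space is equiregular and $X_1,\dots,X_m$ are linearly independent}. The {\em step} $s$ is the least $l$ with $\mathcal L^l=\R^n$. Our problem is local, so we may also fix iterated commutators $Y_i=X_{Z_i}$, with $Z_i\in\free_{w_i}$ and $i=1,\dots,n$, such that $Z_i=e_i$ for $i\leq m$ and $\{Y_i:w_i\leq l\}$ is a basis of $\mathcal L^l$ at every point. We denote by $\theta^1,\dots,\theta^n$ the dual coframe and by $B(x,r)$ the balls of the CC distance.

Let $\delta_\eps z\coloneqq(\eps^{w_1}z_1,\dots,\eps^{w_n}z_n)$. The adapted exponential coordinates at $x$, their rescalings and the rescaled vector fields are
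\[
F_x(y)\coloneqq\exp\Big(\sum_iy_iY_i\Big)(x),\qquad\Phi^\eps_x\coloneqq F_x\circ\delta_\eps,\qquad X_j^{x,\eps}\coloneqq\eps\,(\Phi^\eps_x)^*X_j.
\]
If $x$ stays in a compact set, $z$ stays in a bounded set and $\eps$ is small, then $\Phi^\eps_x$ is a diffeomorphism and
\begin{equation}\label{eq:J}
J^\eps(x,z)\coloneqq|\det\partial_z\Phi^\eps_x(z)|=\eps^Q\jmath(x,\delta_\eps z)
\end{equation}
for a smooth positive function $\jmath$. We use the following local facts; see \cite{NSW,Bellaiche} and \cite[Section 2.1]{DV}.

\begin{itemize}
\item[(F1)] For $x$ in a compact set and small $\eps$ one has $C^{-1}\eps^Q\leq\Leb^n(B(x,\eps))\leq C\eps^Q$. There is a Euclidean ball $W$ with $B(x,\eps)\subseteq\Phi_x^\eps(W)$, and for every bounded $W'$ there is $\kappa$ with $\Phi^\eps_x(W')\subseteq B(x,\kappa\eps)$.
\item[(F2)] As $\eps\to0$, the fields $X_j^{x,\eps}$ converge in $C^\infty_{loc}(\R^n)$ to fields $X_j^{x,0}$. These are the left-invariant horizontal fields of a Carnot group $\G_x=(\R^n,\cdot)$ of step $s$, written in exponential coordinates.
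\end{itemize}

We identify the Lie algebra $\mathfrak g_x$ of $\G_x$ with $\R^n$. Left-invariant fields are divergence free and their flows are right translations. Taking commutators in (F2), one sees that the surjective homomorphism $\pi_x:\free\to\mathfrak g_x$, $Z\mapsto X_Z^{x,0}$, is given by
\begin{equation}\label{eq:pi}
\pi_xZ=\sum_{w_i=l}\theta^i(X_Z)(x)\,e_i\qquad\text{for }Z\in\free_l.
\end{equation}
We also need the following complement to (F2), proved in Appendix \ref{app}.

\begin{lemma}\label{lem:smooth}
The vector field $X_j^{x,\eps}(z)$ depends smoothly on $(x,z,\eps)$, up to $\eps=0$.
\end{lemma}

\subsection{Horizontal flows}\label{sec:flows}
A {\em control} is a map $h\in L^\infty(0,1;\R^m)$; vectors of $\R^m$ are identified with constant controls. We set $\bar h\coloneqq\int_0^1h$. Let $\Psi^\eps_{h,\tau}(x)$ be the value at time $\tau$ of the solution of $\dot y=\eps X_{h(\tau)}(y)$, $y(0)=x$, and write $\Psi^\eps_h\coloneqq\Psi^\eps_{h,1}$. As $\eps\to0$, these maps converge to the identity in $C^1_{loc}$, uniformly for bounded $h$.

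In the coordinates $\Phi_x^\eps$ the curve $y$ becomes the solution of $\dot\gamma=X^{x,\eps}_{h(\tau)}(\gamma)$, $\gamma(0)=0$. Let $\psi_{\tau,1}$ be the flow of this equation from time $\tau$ to time $1$, and define
\[
E(x,\eps,h)\coloneqq\gamma(1),\qquad\Gamma_\tau(x,\eps,h)\,v\coloneqq d\psi_{\tau,1}(\gamma(\tau))\,X^{x,\eps}_v(\gamma(\tau))\quad\text{for }v\in\R^m.
\]
Then
\begin{equation}\label{eq:endpoint}
\Psi_h^\eps(x)=\Phi^\eps_x\big(E(x,\eps,h)\big).
\end{equation}
By Lemma \ref{lem:smooth}, $E$ and $\Gamma_\tau$ are smooth in $(x,\eps)$ up to $\eps=0$, and also in $h$ along finite-dimensional subspaces. Moreover, $\Gamma_\tau$ is Lipschitz in $\tau$, locally uniformly in the other variables. By variation of constants, the derivative of $E$ in the direction of a control $k$ is $\int_0^1\Gamma_\tau k(\tau)\,d\tau$. For $\eps=0$ the map $\psi_{\tau,1}$ is the right translation by $g_\tau\coloneqq\gamma(\tau)^{-1}\gamma(1)$. Hence
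\begin{equation}\label{eq:Ad}
\Gamma_\tau(x,0,h)\,v\ \text{ is the value at $\gamma(1)$ of the left-invariant field }\Ad_{g_\tau^{-1}}v.
\end{equation}

Consider a Carnot group with a fixed basis of its first layer. A {\em control chart} on a Euclidean ball $O$ of the group is a smooth map $\zeta\mapsto h_\zeta$, from a neighborhood of $\overline O$ into a finite-dimensional space of controls, such that the curve issuing from $0$ with control $h_\zeta$ ends at $\zeta$. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:charts}
Every point of a Carnot group is the center of a ball carrying a control chart.
\end{lemma}

Fix $p\in\Omega$ and a compact set $K\subset\G_p$. Cover $K$ by finitely many balls $O_\alpha$ carrying control charts, and choose nonnegative $\chi_\alpha\in C_c^\infty(O_\alpha)$ with $\sum_\alpha\chi_\alpha=1$ on $K$. Let $\mathcal O$ be the disjoint union of the balls $O_\alpha$. For $(x,\eps)$ close to $(p,0)$, the map $\zeta\mapsto E(x,\eps,h_\zeta)$ is $C^1$-close to the identity on $\overline{O_\alpha}$. It therefore maps $O_\alpha$ diffeomorphically onto a set containing $\spt\chi_\alpha$. Thus, for every Borel $g\geq0$ vanishing outside $K$,
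\begin{equation}\label{eq:change}
\int_{\R^n}g(z)\,dz=\int_{\mathcal O}g\big(E(x,\eps,h_\zeta)\big)\,\omega(x,\eps,\zeta)\,d\zeta,
\end{equation}
where $\omega\coloneqq\chi_\alpha(E)\,|\det\partial_\zeta E|$ on $O_\alpha$. The weight $\omega$ is bounded and continuous, and $\omega(p,0,\zeta)=\chi_\alpha(\zeta)$ on $O_\alpha$.

\subsection{Functions with bounded \texorpdfstring{$X$}{X}-variation}\label{sec:BV}
A map $u\in L^1(\Omega;\R^k)$ belongs to $BV_X(\Omega;\R^k)$ if its distributional derivatives $X_ju$ are the columns of a finite $k\times m$ matrix of measures $D_Xu$. If $u\in L^1(I;BV_X(\Omega;\R^k))$, we write $D_Xu\coloneqq D_Xu_t\otimes dt$, so that $|D_Xu|=|D_Xu_t|\otimes dt$. We use two results recalled in \cite[Section 2.4]{DV}.

\begin{itemize}
\item[(F3)] (Poincar\'e inequality, \cite{Jerison}.) For $x$ in a compact set and small $r$, if $u_{x,r}$ is the mean of $u$ on $B(x,r)$, then $\int_{B(x,r)}|u-u_{x,r}|\,d\Leb^n\leq Cr\,|D_Xu|(B(x,r))$.
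\item[(F4)] (Compactness, \cite{DVcpt}.) Let $X^i$ be $m$-tuples of smooth vector fields converging smoothly, near the closure of a Euclidean ball $W$, to the horizontal fields of a Carnot group. If $\|u_i\|_{L^1(W)}+|D_{X^i}u_i|(W)$ is bounded, then $(u_i)$ is precompact in $L^1_{loc}(W)$.
\end{itemize}
The result in (F4) is stated in \cite{DV} on $\R^n$. The local version follows by cutting off $u_i$ and gluing $X^i$ to its limit outside $W$.

We regard measures as generalized functions. Thus the composition of a measure $\nu$ with a diffeomorphism $\Psi$ is defined by $\int\varphi\,d(\nu\circ\Psi)=\int(\varphi\circ\Psi^{-1})\,|\det d\Psi^{-1}|\,d\nu$. For objects depending on time, $\Psi$ acts on the space variable only. The chain rule for distributions gives, locally in $\Omega$ and for small $\eps$,
\begin{equation}\label{eq:quotient}
\Delta^\eps_hu\coloneqq\frac{u\circ\Psi^\eps_h-u}{\eps}=\int_0^1\big(D_Xu\,h(\tau)\big)\circ\Psi^\eps_{h,\tau}\,d\tau.
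\end{equation}
In particular $\Delta_h^\eps u$ is bounded in $L^1_{loc}$, uniformly for bounded $h$.

Let $\Psi^\eps\to\mathrm{id}$ in $C^1_{loc}$. Then $g\circ\Psi^\eps\to g$ in $L^1_{loc}$ for every $g\in L^1_{loc}$. Moreover, if $\nu$ is a vector measure, $a(x,\eps)$ is a continuous vector and $\varphi\geq0$ is continuous with compact support, a change of variables gives
\begin{equation}\label{eq:limit}
\lim_{\eps\to0}\int\varphi\,d\big|a(\cdot,\eps)\cdot(\nu\circ\Psi^\eps)\big|=\int\varphi\,d\big|a(\cdot,0)\cdot\nu\big|.
\end{equation}

\subsection{Contact vector fields}\label{sec:contact}
Let $b$ be as in Definition \ref{def:contact} and set $A\coloneqq A_t\otimes dt$. We write its Lebesgue decomposition in $I\times\Omega$ as
\[
A=A^a+M\mu,\qquad A^a\in L^1_{loc},\quad\mu\geq0,\quad\mu\perp\Leb^{n+1},\quad|M|=1\ \ \mu\text{-a.e.}
\]
Let $b_i\coloneqq\theta^i(b)$. Applying $\theta^k$ to \eqref{eq:contact}, for $k\leq m$, we get $X_jb_k=A_{kj}-\sum_ib_i\,\theta^k([X_j,Y_i])$. Hence the horizontal part $u\coloneqq(b_1,\dots,b_m)$ of $b$ is locally in $L^1(I;BV_X)$, and locally
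\begin{equation}\label{eq:horizontal}
A=D_Xu+g\qquad\text{with }|g|\leq C|b|.
\end{equation}

For an $m\times m$ matrix $P$, let $\partial_P$ be the derivation of $\free$ that equals $P$ on $\free_1$. It is linear in $P$, so $X_{\partial_AZ}$ makes sense as a vector field with measure coefficients.

\begin{lemma}\label{lem:jacobi}
If $Z\in\free_l$, then $[X_Z,b]-X_{\partial_AZ}$ is a finite sum of terms $TX_{Z'}$, where $T$ is a distribution and $Z'\in\free_{l'}$ with $l'<l$. This holds for arbitrary smooth vector fields $X_1,\dots,X_m$.
\end{lemma}
\begin{proof}
For $l=1$ this is \eqref{eq:contact}. For $l\geq2$ it suffices to consider $Z=[e_j,Z'']$ with $Z''\in\free_{l-1}$. By the Jacobi identity,
\[
[X_Z,b]=[X_j,[X_{Z''},b]]-[X_{Z''},[X_j,b]].
\]
Up to terms of degree less than $l$, the first summand is $X_{[e_j,\partial_AZ'']}$ by induction, and the second one, including its sign, is $X_{[Ae_j,Z'']}$. Their sum is $X_{\partial_AZ}$.
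\end{proof}

We say that an $m\times m$ matrix $P$ is {\em admissible at $x$} if it extends to a derivation $D$ of $\mathfrak g_x$ with $\tr D=0$. For smooth contact fields, the link with derivations of the tangent algebra is classical \cite{Tanaka}.

\begin{proposition}\label{prop:admissible}
Assume that $\dive b\in L^1_{loc}$. Then $M(t,x)$ is admissible at $x$ for $\mu$-a.e.\ $(t,x)$. Moreover, every admissible matrix $P$ of rank one satisfies $P^2=0$.
\end{proposition}
\begin{proof}
Let $Z\in\free_l$ with $l\leq s$, and write $X_Z=\sum_{w_i\leq l}a_iY_i$ with smooth $a_i$. Then
\[
[X_Z,b]=\sum_{w_i\leq l}\big(a_i[Y_i,b]-(b\cdot\nabla a_i)Y_i\big).
\]
We apply $\theta^k$ with $w_k=l$ and use Lemma \ref{lem:jacobi} on both sides to get
\[
\theta^k(X_{\partial_AZ})=\sum_{w_i=l}a_i\,\theta^k(X_{\partial_AZ_i})-b\cdot\nabla a_k.
\]
The last term is locally integrable. Define a linear map $D=D(t,x)$ of $\mathfrak g_x$ by $De_i\coloneqq\pi_x(\partial_MZ_i)$. Taking singular parts and recalling \eqref{eq:pi}, we find $\pi_x\circ\partial_M=D\circ\pi_x$ for $\mu$-a.e.\ $(t,x)$. As $\pi_x$ is a surjective homomorphism, $D$ is a derivation, and it extends $M$.

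Next, the distributions $\dive b$, $\sum_iY_ib_i$ and $\sum_i\theta^i([Y_i,b])$ differ by locally integrable functions. By Lemma \ref{lem:jacobi} the last of them equals $\sum_i\theta^i(X_{\partial_AZ_i})$, whose singular part is $(\tr D)\mu$. Hence $\tr D=0$ $\mu$-a.e.

Finally, let $P$ have rank one and extend to a trace-free derivation $D$. Then $P^2=\lambda P$ with $\lambda=\tr P$. If $\lambda\neq0$, then $P$ is diagonalizable with eigenvalues $0$ and $\lambda$. Commutators of its eigenvectors span $\mathfrak g_x$, so the eigenvalues of $D$ are nonnegative multiples of $\lambda$, and one of them is $\lambda$. This contradicts $\tr D=0$.
\end{proof}

The role of the difference quotient of $b$ is played by
\begin{equation}\label{eq:V}
V^\eps(t,x,z)\coloneqq\big(\partial_z\Phi^\eps_x(z)\big)^{-1}\Big(b_t\big(\Phi^\eps_x(z)\big)-\partial_x\Phi_x^\eps(z)\,b_t(x)\Big).
\end{equation}
This is the velocity of the coordinate $z$ of a point $y=\Phi^\eps_x(z)$ when both $x$ and $y$ move with velocity $b$.

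\begin{lemma}\label{lem:path}
For every control $h$ and small $\eps$, the identity
\begin{equation}\label{eq:path}
V^\eps\big(t,x,E(x,\eps,h)\big)=\int_0^1\Gamma_\tau(x,\eps,h)\,\big(A\,h(\tau)\big)\circ\Psi^\eps_{h,\tau}\,d\tau+\partial_xE(x,\eps,h)\,b_t(x)
\end{equation}
holds between measures in the variables $(t,x)$, locally in $I\times\Omega$.
\end{lemma}
\begin{proof}
Write $\Psi_\tau=\Psi^\eps_{h,\tau}$. The formula $\Psi_1^*b-b=\eps\int_0^1\Psi_\tau^*[X_{h(\tau)},b]\,d\tau$ holds for smooth vector fields $b$, hence for distributions by approximation. We multiply it by $d\Psi_1$ and use \eqref{eq:contact} to obtain
\[
b\circ\Psi_1-d\Psi_1\,b=\int_0^1d\Psi_1\,(d\Psi_\tau)^{-1}\big(\eps X_{Ah(\tau)}\big)\circ\Psi_\tau\,d\tau.
\]
The map $\Phi^\eps_x$ conjugates $\psi_{\tau,1}$ to $\Psi_1\circ\Psi_\tau^{-1}$. Hence, after multiplication by $(\partial_z\Phi^\eps_x(E))^{-1}$, the right-hand side becomes the integral in \eqref{eq:path}. Differentiating \eqref{eq:endpoint} gives $d\Psi_1=\partial_x\Phi^\eps_x(E)+\partial_z\Phi^\eps_x(E)\,\partial_xE$. So the left-hand side becomes $V^\eps(t,x,E)-\partial_xE\,b_t(x)$.
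\end{proof}

\section{The renormalization property}\label{sec:proofs}

We begin with the first-order expansion mentioned in the Introduction. Let $M_0$ be a $k\times m$ matrix with $|M_0|=1$ and {\em rank at least two}. Choose $v\in\R^m$ and $\ell\in\R^k$ with $|v|=1$, $|\ell|\leq\sqrt m$ and $\ell\cdot M_0v=1$. For a $BV_X$ map $u$ with values in $\R^k$ we set
\[
R^\eps_hu\coloneqq\Delta^\eps_hu-(\ell\cdot\Delta_v^\eps u)\,M_0\bar h,\qquad e(u)\coloneqq\big|D_Xu-M_0|D_Xu|\big|.
\]
Thus $R_h^\eps u$ is the error made by treating $u$ as a linear map with gradient $(\ell\cdot\Delta_v^\eps u)M_0$. The measure $e(u)$ tells how far the polar matrix of $D_Xu$ is from $M_0$.

\begin{lemma}\label{lem:blowup}
For every $p\in\Omega$ there is $\kappa\geq2$ with the following property. Given $L\geq1$ and $\eta>0$, there exist a neighborhood $U$ of $p$ and positive $\delta,\eps_0,C$ such that
\begin{equation}\label{eq:local}
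\int_{B(x,\eps)}|R_h^{\delta\eps}u|\,d\Leb^n\leq\eta\,|D_Xu|(B(x,\kappa\eps))+C\,e(u)(B(x,\kappa\eps))
\end{equation}
for all $x\in U$, $\eps\in(0,\eps_0)$, $u\in BV_X(\Omega;\R^k)$ and all controls with $\|h\|_\infty\leq L$.
\end{lemma}
\begin{proof}
By (F1) we can fix Euclidean balls $W_0\Subset W_1\Subset W_2\Subset W_3$ and $\kappa\geq2$ such that $B(x,\eps)\subseteq\Phi^\eps_x(W_0)$ and $\Phi^\eps_x(W_3)\subseteq B(x,\kappa\eps)$ for $x$ near $p$ and small $\eps$. A hat will denote objects built with the fields $\widehat X\coloneqq X^{p,0}$ of $\G_p$. The constants $C_1,C_2,C_3$ below do not depend on $\delta$ or $\eta$.

{\em Step 1: the tangent group.} Let $\hat u\in BV_{\widehat X}(W_2;\R^k)$ satisfy $D_{\widehat X}\hat u=M_0\nu$ for a finite measure $\nu\geq0$. We claim that, if $\delta L$ is small enough and $\|h\|_\infty\leq L$, then
\begin{equation}\label{eq:group}
\int_{W_0}|\widehat R^\delta_h\hat u|\,d\Leb^n\leq C_2\,\delta\,\nu(W_2).
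\end{equation}

Fix $j\in\{1,\dots,m\}$. Since $M_0$ has rank at least two, there are $\ell'\in\R^k$ and $v'\in\R^m$ with $\ell'\cdot M_0e_j=0$ and $\ell'\cdot M_0v'=1$. The function $\phi\coloneqq\ell'\cdot\hat u$ satisfies $\widehat X_j\phi=0$ and $\widehat X_{v'}\phi=\nu$. The first equation gives $\widehat X_jY\phi=[\widehat X_j,Y]\phi$ for every smooth field $Y$. As $\G_p$ has step $s$, we deduce
\[
\widehat X_j^{\,s}\nu=\big((\ad\widehat X_j)^s\widehat X_{v'}\big)\phi=0.
\]
Thus $\nu$ is horizontally polynomial in the sense of \cite{ALD}; we only need an elementary consequence of this. Choose $r_0>0$ such that $\exp(r\widehat X_j)(W_1)\subseteq W_2$ for $0\leq r\leq r_0$. For $\varphi\in C^\infty_c(W_1)$ the function
\[
[0,r_0]\ni r\longmapsto\int\varphi\circ\exp(-r\widehat X_j)\,d\nu
\]
is a polynomial of degree less than $s$, bounded by $\|\varphi\|_\infty\nu(W_2)$. Its derivative at $0$ is $\langle\widehat X_j\nu,\varphi\rangle$. Therefore $D_{\widehat X}\nu$ is a measure in $W_1$ and $|D_{\widehat X}\nu|(W_1)\leq C_1\nu(W_2)$.

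Take $\delta L\leq1$ so small that the curves starting in $\overline{W_0}$ with controls bounded by $\delta L$ remain in a compact subset of $W_1$. Applying \eqref{eq:quotient} to $\nu$, we get $|\nu\circ\widehat\Psi^\delta_{h,\tau}-\nu|(W_0)\leq C_1L\delta\,\nu(W_2)$ for all $\tau$, and the same is true for the control $v$. We now apply \eqref{eq:quotient} to $\hat u$. It follows that $\widehat\Delta^\delta_h\hat u-M_0\bar h\,\nu$ and $\ell\cdot\widehat\Delta^\delta_v\hat u-\nu$ have total variation at most $C(p,L)\,\delta\,\nu(W_2)$ in $W_0$. This proves \eqref{eq:group}.

{\em Step 2: blow-up.} Fix $\delta$ as in Step 1 and suppose that no choice of $U,\eps_0,C$ works. Then there are $x_i\to p$, $\eps_i\to0$, controls $h_i$ bounded by $L$ and maps $u_i$ for which \eqref{eq:local} fails with $C=i$. Let $B_i\coloneqq B(x_i,\kappa\eps_i)$. By \eqref{eq:quotient}, the left-hand side of \eqref{eq:local} is at most a fixed multiple of $|D_Xu_i|(B_i)$. We can therefore normalize $u_i$ so that
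\[
|D_Xu_i|(B_i)=\eps_i^Q,\qquad e(u_i)(B_i)=o(\eps_i^Q),\qquad\int_{B(x_i,\eps_i)}|R_{h_i}^{\delta\eps_i}u_i|\,d\Leb^n\geq\eta\,\eps_i^Q.
\]
Let $c_i$ be the mean of $u_i$ on $B_i$, and set
\[
\tilde u_i\coloneqq\frac{u_i\circ\Phi_{x_i}^{\eps_i}-c_i}{\eps_i},\qquad X^i\coloneqq X^{x_i,\eps_i}.
\]
Then $D_{X^i}\tilde u_i=(D_Xu_i)\circ\Phi_{x_i}^{\eps_i}$. By \eqref{eq:J} and (F3), with $R^\delta_{h_i}$ and $e$ now computed for the fields $X^i$,
\[
\|\tilde u_i\|_{L^1(W_3)}+|D_{X^i}\tilde u_i|(W_3)\leq C_3,\qquad e(\tilde u_i)(W_3)\to0,\qquad\int_{W_0}|R^\delta_{h_i}\tilde u_i|\,d\Leb^n\geq\frac{\eta}{C_3}.
\]
By Lemma \ref{lem:smooth}, $X^i\to\widehat X$ smoothly. By (F4) we can pass to a subsequence such that $\tilde u_i\to\hat u$ in $L^1(W_2)$, $|D_{X^i}\tilde u_i|\rightharpoonup\nu$ as measures in $W_2$, and $h_i\rightharpoonup h$ weakly$^*$ in $L^\infty$. Then $D_{\widehat X}\hat u=M_0\nu$ and $\nu(W_2)\leq C_3$.

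The equations defining the flows are linear in the control. Hence the flows of $\delta X^i_{h_i}$ and $\delta X^i_v$ converge in $C^1(\overline{W_0})$ to those of $\delta\widehat X_h$ and $\delta\widehat X_v$. It follows that $R^\delta_{h_i}\tilde u_i\to\widehat R^\delta_h\hat u$ in $L^1(W_0)$. By \eqref{eq:group} we get $\eta/C_3\leq C_2C_3\delta$, which is false if $\delta$ was chosen small enough.
\end{proof}

\begin{theorem}\label{teo:expansion}
Let $p\in\Omega$, $L\geq1$ and $\eta>0$. There exist a neighborhood $U$ of $p$ and $C>0$ such that
\[
\limsup_{\eps\to0}\int\varphi\,|R^\eps_hu|\,d\Leb^{n+1}\leq\eta\int\varphi\,d|D_Xu|+C\int\varphi\,de(u)
\]
for all $u\in L^1(I;BV_X(\Omega;\R^k))$, all controls with $\|h\|_\infty\leq L$ and all $\varphi\in C_c(I\times U)$, $\varphi\geq0$.
\end{theorem}
\begin{proof}
We apply \eqref{eq:local} to $u_t$, multiply by $\eps^{-Q}\varphi(t,x)$, integrate in $(t,x)$ and use Fubini's theorem. By (F1), the quantities $\eps^{-Q}\Leb^n(B(y,\eps))$ and $\eps^{-Q}\Leb^n(B(y,\kappa\eps))$ lie between positive constants independent of $\eta$. Since $\varphi$ is uniformly continuous and $R^\eps_hu$ is bounded in $L^1_{loc}$, the statement follows with $\eta$ replaced by a fixed multiple of $\eta$.
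\end{proof}

We now turn to the transport equation. Let $b,f,c,\beta$ be as in Theorem \ref{teo:main}. After shrinking $I$ and $\Omega$, we may assume that $f$ is bounded, that $b$, $c$ and $\dive b$ are integrable, and that $u\in L^1(I;BV_X)$ in \eqref{eq:horizontal}. We have to show that the distribution
\[
\sigma\coloneqq\partial_t\beta(f)+b\cdot\nabla\beta(f)-\nabla\beta(f)\cdot c
\]
vanishes. Set $C_\beta\coloneqq\sup\{|\nabla\beta(y)|:|y|\leq\|f\|_\infty\}$ and $C_0\coloneqq2\|f\|_\infty C_\beta$.

A {\em kernel} is a nonnegative $\rho\in C_c^\infty(\R^n)$ with integral $1$. Fix $p\in\Omega$, a kernel $\rho$, and control charts for $\G_p$ covering $K=\spt\rho$, as in \eqref{eq:change}. For $(x,\eps)$ close to $(p,0)$ and $\zeta\in\mathcal O$, define $a_\tau(x,\eps,\zeta)\in\R^m$ by
\[
a_\tau(x,\eps,\zeta)\cdot\xi\coloneqq\omega(x,\eps,\zeta)\,\nabla\rho\big(E(x,\eps,h_\zeta)\big)\cdot\Gamma_\tau(x,\eps,h_\zeta)\xi\qquad\text{for }\xi\in\R^m.
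\]
This function is continuous, bounded and uniformly Lipschitz in $\tau$. For an $m\times m$ matrix of measures $\nu$ and an $m\times m$ matrix $P$ we set
\begin{align*}
S^\eps_\zeta[\nu]&\coloneqq\int_0^1a_\tau(\cdot,\eps,\zeta)\cdot\big(\nu\,h_\zeta(\tau)\big)\circ\Psi^\eps_{h_\zeta,\tau}\,d\tau,\\
\Lambda(x,P)&\coloneqq\int_{\mathcal O}\int_0^1\big|a_\tau(x,0,\zeta)\cdot Ph_\zeta(\tau)\big|\,d\tau\,d\zeta.
\end{align*}
The function $\Lambda$ is continuous. By Lemma \ref{lem:path}, $S^\eps_\zeta[A]$ is a locally integrable function of $(t,x)$.

\begin{proposition}\label{prop:commutator}
There is a neighborhood $U$ of $p$ such that, for every $\varphi\in C_c^\infty(I\times U)$,
\begin{equation}\label{eq:first}
|\langle\sigma,\varphi\rangle|\leq C_0\limsup_{\eps\to0}\int_{\mathcal O}\int|\varphi|\,|S^\eps_\zeta[A]|\,d\Leb^{n+1}\,d\zeta.
\end{equation}
Moreover, $\sigma$ is a measure in $I\times U$ and
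\begin{equation}\label{eq:second}
|\sigma|\leq C_0\,\Lambda(x,M)\,\mu.
\end{equation}
\end{proposition}
\begin{proof}
Let $U\Subset\Omega$ be such that \eqref{eq:change} holds for $x\in U$ and small $\eps$. We regularize by
\[
f_\eps(t,x)\coloneqq\int f\big(t,\Phi^\eps_x(z)\big)\rho(z)\,dz=\int f(t,y)\,k_\eps(x,y)\,dy,
\]
where $k_\eps(x,\Phi^\eps_x(z))=\rho(z)/J^\eps(x,z)$. The function $k_\eps$ is smooth and compactly supported in $y$. Define $c_\eps$ in the same way. For fixed $z$ the maps $x\mapsto\Phi^\eps_x(z)$ converge to the identity in $C^1$, so $f_\eps\to f$ and $c_\eps\to c$ in $L^1_{loc}$. Testing \eqref{eq:transport} with $k_\eps(x,\cdot)$ gives $\partial_tf_\eps+b\cdot\nabla f_\eps=c_\eps+r_\eps$, where
\[
r_\eps(t,x)=\int f(t,y)\Big(\big(b_t(x)\cdot\nabla_x+b_t(y)\cdot\nabla_y\big)k_\eps+k_\eps\dive b_t(y)\Big)dy.
\]
In particular $f_\eps\in W^{1,1}_{loc}$ and the chain rule applies to it. Hence $\nabla\beta(f_\eps)\cdot r_\eps\to\sigma$ in the sense of distributions.

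The factor multiplying $f(t,y)$ has zero integral in $y$, because $\int k_\eps\,dy=1$. We may thus replace $f(t,y)$ by $f(t,y)-f(t,x)$. By \eqref{eq:V}, in the variables $(x,z)$ the operator $b_t(x)\cdot\nabla_x+b_t(y)\cdot\nabla_y$ reads $b_t(x)\cdot\nabla_x+V^\eps\cdot\nabla_z$. Writing $y=\Phi^\eps_x(z)$, we obtain
\[
r_\eps=\int\big(f(t,y)-f(t,x)\big)\Big(V^\eps\cdot\nabla\rho+\rho\,\big(\dive b_t(y)-b_t(x)\cdot\nabla_x\log J^\eps-V^\eps\cdot\nabla_z\log J^\eps\big)\Big)dz.
\]

We claim that the three terms containing the factor $\rho$ tend to $0$ in $L^1_{loc}$. By \eqref{eq:J}, on $\spt\rho$ one has $|\nabla_x\log J^\eps|\leq C$ and $|\nabla_z\log J^\eps|\leq C\eps$. For fixed $z$, the difference $f(t,y)-f(t,x)$ is bounded and tends to $0$ in measure, while $\dive b_t(y)$ converges in $L^1_{loc}$. This settles the first two terms. For the third, \eqref{eq:change} and \eqref{eq:path} show that $\int_{\spt\rho}|V^\eps|\,dz$ is bounded in $L^1_{loc}(I\times U)$.

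In the remaining term we use \eqref{eq:change}, \eqref{eq:endpoint} and \eqref{eq:path}. The contribution of $\partial_xE\,b_t(x)$ vanishes in the limit for the reason just given, since $\partial_xE$ is bounded. Therefore
\begin{equation}\label{eq:third}
|\langle\sigma,\varphi\rangle|\leq C_\beta\limsup_{\eps\to0}\int_{\mathcal O}\int|\varphi|\,\big|f\circ\Psi^\eps_{h_\zeta}-f\big|\,|S_\zeta^\eps[A]|\,d\Leb^{n+1}\,d\zeta,
\end{equation}
and \eqref{eq:first} follows.

To prove \eqref{eq:second}, split $S^\eps_\zeta[A]=S^\eps_\zeta[A^a]+S^\eps_\zeta[M\mu]$. The first summand converges in $L^1_{loc}$, so it does not contribute to \eqref{eq:third}. For the second we bound $|f\circ\Psi^\eps_{h_\zeta}-f|$ by $2\|f\|_\infty$, move the absolute value inside the integral in $\tau$, and apply \eqref{eq:limit} for each $(\zeta,\tau)$. Dominated convergence gives $|\langle\sigma,\varphi\rangle|\leq C_0\int|\varphi|\,\Lambda(x,M)\,d\mu$.
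\end{proof}

Since $p$ is arbitrary, $\sigma$ is a Radon measure in $I\times\Omega$ and $|\sigma|\ll\mu$. The next two lemmas show that its density is small near each admissible matrix.

\begin{lemma}\label{lem:nilpotent}
Let $p\in\Omega$ and $M_0^2=0$. For every $\eta>0$ there are a kernel and control charts such that $\Lambda(p,M_0)<\eta$.
\end{lemma}
\begin{proof}
Let $\mathbb F$ be the free Carnot group of rank $m$ and step $s$, in exponential coordinates, and let $T_1,\dots,T_d$ be a basis of its Lie algebra. Fix once and for all a control chart $\tilde\zeta\mapsto\tilde h_{\tilde\zeta}$ on a ball $\widetilde O\subset\mathbb F$, and a nonnegative $\tilde\rho\in C_c^\infty(\widetilde O)$ with integral $1$.

Let $\eta'>0$. By rescaling a Jordan basis, we find an invertible $P$ with $|P^{-1}M_0P|\leq\eta'$. Let $\pi:\mathbb F\to\G_p$ be the homomorphism that acts as $P$ on the first layer. In exponential coordinates it is a linear surjection, and it coincides with the corresponding map of Lie algebras. Hence $\rho\,dz\coloneqq\pi_\#(\tilde\rho\,d\tilde z)$ defines a kernel $\rho$ with $\spt\rho\subseteq\pi(\spt\tilde\rho)$. The left-invariant fields $T_i$ and $\pi T_i$ are $\pi$-related and divergence free. So $(\pi T_i)\rho\,dz=\pi_\#(T_i\tilde\rho\,d\tilde z)$, and
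\begin{equation}\label{eq:universal}
\|(\pi T_i)\rho\|_{L^1}\leq\|T_i\tilde\rho\|_{L^1}.
\end{equation}

Given $z_0\in\spt\rho$, choose an affine right inverse $\iota$ of $\pi$ with $\iota(z_0)\in\spt\tilde\rho$. Then $h_\zeta\coloneqq P\tilde h_{\iota(\zeta)}$ is a control chart for $\G_p$ on a small ball centered at $z_0$, which we take so small that $\iota$ maps it into $\widetilde O$. We cover $\spt\rho$ by finitely many such charts.

Let $\tilde\gamma$ be the curve in $\mathbb F$ with control $\tilde h=\tilde h_{\iota(\zeta)}$, and let $\tilde g_\tau\coloneqq\tilde\gamma(\tau)^{-1}\tilde\gamma(1)$. The curve in $\G_p$ with control $h_\zeta$ is $\pi\circ\tilde\gamma$. By \eqref{eq:Ad}, the vector $\Gamma_\tau(p,0,h_\zeta)M_0h_\zeta(\tau)$ is the value at $\zeta$ of the left-invariant field
\[
\pi\Big(\Ad_{\tilde g_\tau^{-1}}\big(P^{-1}M_0P\,\tilde h(\tau)\big)\Big).
\]
The argument of $\pi$ has norm at most $C\eta'$, where $C$ depends only on the chart fixed in $\mathbb F$. Thus, for $\zeta\in O_\alpha$,
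\[
|a_\tau(p,0,\zeta)\cdot M_0h_\zeta(\tau)|\leq C\eta'\chi_\alpha(\zeta)\sum_{i=1}^d|(\pi T_i)\rho(\zeta)|.
\]
By \eqref{eq:universal} we conclude that $\Lambda(p,M_0)\leq C\eta'\sum_i\|T_i\tilde\rho\|_{L^1}$. The factor multiplying $\eta'$ does not depend on $P$, so it is enough to take $\eta'$ small.
\end{proof}

\begin{lemma}\label{lem:ranktwo}
Let $M_0$ be admissible at $p$, with $|M_0|=1$ and rank at least two. For every $\eta>0$ there are a neighborhood $U$ of $p$ and $C>0$ such that
\[
|\sigma|\leq C_0\big(\eta+C|M-M_0|\big)\mu\qquad\text{in }I\times U.
\]
\end{lemma}
\begin{proof}
Let $D$ be the trace-free derivation of $\mathfrak g_p$ that extends $M_0$, and let $\eta'>0$. Following Alberti, we take any kernel $\rho_0$ and set $\rho(z)\coloneqq T^{-1}\int_0^T\rho_0(e^{-rD}z)\,dr$. Since $\tr D=0$, this is a kernel, and for large $T$
\[
\int|Dz\cdot\nabla\rho(z)|\,dz=\frac1T\int\big|\rho_0(z)-\rho_0(e^{-TD}z)\big|\,dz\leq\frac2T\leq\eta'.
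\]
Fix control charts covering $\spt\rho$, and let $L\geq1$ be a bound for their controls.

The automorphism $e^{rD}$ of $\G_p$ sends the curve with control $h$ to the curve with control $e^{rM_0}h$. That is, $E(p,0,e^{rM_0}h)=e^{rD}E(p,0,h)$. Differentiating at $r=0$ gives
\[
\int_0^1\Gamma_\tau(p,0,h_\zeta)M_0h_\zeta(\tau)\,d\tau=D\zeta.
\]
Hence the continuous function
\[
q(x,\eps)\coloneqq\int_{\mathcal O}\Big|\int_0^1a_\tau(x,\eps,\zeta)\cdot M_0h_\zeta(\tau)\,d\tau\Big|\,d\zeta
\]
satisfies $q(p,0)=\int|Dz\cdot\nabla\rho|\,dz\leq\eta'$. We choose $U$ so that $q\leq2\eta'$ for $x\in U$ and small $\eps$.

Let $u$ and $g$ be as in \eqref{eq:horizontal}. For fixed $\zeta$ and $\eps$, let $\Delta_\tau$ and $R_\tau$ be the functions $\Delta^\eps_ku$ and $R^\eps_ku$ for the truncated control $k=h_\zeta\mathbf 1_{(0,\tau)}$. Then
\[
\Delta_\tau=\int_0^\tau(D_Xu\,h_\zeta(r))\circ\Psi^\eps_{h_\zeta,r}\,dr=(\ell\cdot\Delta^\eps_vu)\int_0^\tau M_0h_\zeta(r)\,dr+R_\tau.
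\]
Integrating by parts in $\tau$, we obtain
\begin{align*}
S^\eps_\zeta[D_Xu]&=a_1\cdot\Delta_1-\int_0^1\partial_\tau a_\tau\cdot\Delta_\tau\,d\tau\\
&=(\ell\cdot\Delta^\eps_vu)\int_0^1a_\tau\cdot M_0h_\zeta(\tau)\,d\tau+a_1\cdot R_1-\int_0^1\partial_\tau a_\tau\cdot R_\tau\,d\tau.
\end{align*}
We insert $S^\eps_\zeta[A]=S^\eps_\zeta[D_Xu]+S^\eps_\zeta[g]$ in \eqref{eq:first} and estimate the contributions to the upper limit separately.

By \eqref{eq:quotient}, \eqref{eq:limit} and the bound on $q$, the term containing $\ell\cdot\Delta_v^\eps u$ contributes at most $2\sqrt m\,\eta'\int|\varphi|\,d|D_Xu|$. The term $S^\eps_\zeta[g]$ contributes at most $C\int|\varphi||b|\,d\Leb^{n+1}$. For the terms containing $R_\tau$, recall that $a_\tau$ and $\partial_\tau a_\tau$ are bounded by a constant $C'$ that is already fixed. We apply Theorem \ref{teo:expansion} with a parameter so small that its product with $2C'\int_{\mathcal O}d\zeta$ is at most $\eta'$, and we shrink $U$ accordingly. Its constants do not depend on $(\zeta,\tau)$, and the functions $R_\tau$ are uniformly bounded in $L^1_{loc}$. By Fatou's lemma for upper limits, these terms contribute at most $\eta'\int|\varphi|\,d|D_Xu|+C\int|\varphi|\,de(u)$. Altogether, in $I\times U$,
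\[
|\sigma|\leq C_0\Big((2\sqrt m+1)\eta'\,|D_Xu|+C\,e(u)+C|b|\,\Leb^{n+1}\Big).
\]
The measure $\sigma$ is singular, and by \eqref{eq:horizontal} the singular parts of $|D_Xu|$ and $e(u)$ are $\mu$ and $|M-M_0|\mu$. The statement follows by choosing $\eta'=\eta/(2\sqrt m+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
{\em Step 1: equiregular spaces with linearly independent fields.} Write $|\sigma|=\vartheta\mu$ and fix $\eta>0$. Let $\mathcal A$ be the set of pairs $(p,M_0)$ such that $|M_0|=1$ and $M_0$ is admissible at $p$. We claim that every $(p,M_0)\in\mathcal A$ has a neighborhood $\mathcal U$ such that
\[
\vartheta\leq2C_0\eta\qquad\mu\text{-a.e.\ on }\{(t,x):(x,M(t,x))\in\mathcal U\}.
\]
If $M_0$ has rank at least two, this follows from Lemma \ref{lem:ranktwo}. If it has rank one, then $M_0^2=0$ by Proposition \ref{prop:admissible}, and the claim follows from Lemma \ref{lem:nilpotent}, estimate \eqref{eq:second} and the continuity of $\Lambda$.

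Countably many of these neighborhoods cover $\mathcal A$. By Proposition \ref{prop:admissible}, $(x,M(t,x))\in\mathcal A$ for $\mu$-a.e.\ $(t,x)$. Hence $\vartheta\leq2C_0\eta$ $\mu$-a.e., and $\sigma=0$ because $\eta$ is arbitrary.

{\em Step 2: the general case.} We now drop the standing assumptions of Section \ref{sec:CC}. Fix a basis of $\free$ made of homogeneous elements. For an $n$-tuple $\mathbf Z=(Z^1,\dots,Z^n)$ of basis elements, let $|\mathbf Z|$ be its total degree and let $d_{\mathbf Z}\coloneqq\det(X_{Z^1},\dots,X_{Z^n})$. Let $Q_0\coloneqq\min_\Omega Q$. Then $d_{\mathbf Z}\equiv0$ whenever $|\mathbf Z|<Q_0$, and
\[
G\coloneqq\{Q=Q_0\}=\{\lambda>0\},\qquad\text{where }\lambda\coloneqq\Big(\sum_{|\mathbf Z|=Q_0}d_{\mathbf Z}^2\Big)^{1/2}.
\]
The set $G$ is open and nonempty. As $Q$ is constant almost everywhere, $\Leb^n(\Omega\setminus G)=0$.

Each $\dim\mathcal L^l$ is lower semicontinuous, so by \eqref{eq:Q} it is locally constant in $G$. Near any point of $G$, some of the fields $X_j$ form a basis of $\mathcal L^1$, and the others are smooth combinations of them. This subfamily generates the same spaces $\mathcal L^l$, and $b$ satisfies Definition \ref{def:contact} with respect to it. By Step 1, $\sigma=0$ in $I\times G$.

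It remains to cross the set $\Omega\setminus G$. For every $\mathbf Z$ one has, in the sense of distributions,
\[
b\cdot\nabla d_{\mathbf Z}=d_{\mathbf Z}\dive b-\sum_{i=1}^n\det\big(X_{Z^1},\dots,[X_{Z^i},b],\dots,X_{Z^n}\big).
\]
Let $|\mathbf Z|=Q_0$ and apply Lemma \ref{lem:jacobi} to each commutator. The terms of lower degree give determinants of total degree less than $Q_0$, which vanish identically. What remains of the sum is a linear combination, with constant coefficients, of the measures $d_{\mathbf Z'}A_{kj}$ with $|\mathbf Z'|=Q_0$. Taking absolutely continuous parts, we find $|b\cdot\nabla d_{\mathbf Z}|\leq C\lambda\,(|\dive b|+|A^a|)$. Therefore
\[
|b\cdot\nabla\lambda|\leq\lambda H\quad\text{in }I\times G,\qquad\text{where }H\coloneqq C(|\dive b|+|A^a|)\in L^1_{loc}(I\times\Omega).
\]
Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. The functions $\chi_i\coloneqq\chi(i\lambda)$ are smooth, are supported in $G$ and converge to $1$ almost everywhere. Moreover,
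\[
|b\cdot\nabla\chi_i|\leq CH\,\mathbf 1_{\{0<\lambda\leq2/i\}}\to0\qquad\text{in }L^1_{loc}(I\times\Omega).
\]
For $\varphi\in C^\infty_c(I\times\Omega)$ we have $\langle\sigma,\chi_i\varphi\rangle=0$, that is,
\[
\int\chi_i\Big(\beta(f)\big(\partial_t\varphi+b\cdot\nabla\varphi+\varphi\dive b\big)+\varphi\,\nabla\beta(f)\cdot c\Big)d\Leb^{n+1}=-\int\varphi\,\beta(f)\,b\cdot\nabla\chi_i\,d\Leb^{n+1}.
\]
Letting $i\to\infty$ gives $\langle\sigma,\varphi\rangle=0$.
\end{proof}

If $X$ is real analytic and $\Omega$ is connected, the function $\lambda^2$ in this proof is analytic and not identically zero. Its zero set is then negligible, so that $Q$ is constant almost everywhere, as stated in the Introduction.

\section{Applications to flows and to Heisenberg groups}\label{sec:applications}

A {\em regular Lagrangian flow} of $b$ is a Borel map $\mathbf X:[0,T]\times\R^n\to\R^n$ such that, for a.e.\ $x$, the curve $\mathbf X(\cdot,x)$ is an absolutely continuous solution of $\dot y=b(t,y)$, $y(0)=x$, and such that $\mathbf X(t,\cdot)_\#\Leb^n\leq C\Leb^n$ for all $t$. Uniqueness is meant up to a negligible set of initial points. We use the following result of Ambrosio's theory (\cite{Amb04,Amb08}; see also \cite{AC}). Suppose that $b$ satisfies the growth condition of Corollary \ref{cor:flow}. Suppose also that, for every nonnegative initial datum in $L^1\cap L^\infty$, the continuity equation has exactly one nonnegative solution in $L^\infty(0,T;L^1\cap L^\infty)$, with supremum bounded by a fixed multiple of that of the datum. Then $b$ has a unique regular Lagrangian flow.

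\begin{proof}[Proof of Corollary \ref{cor:flow}]
Solutions are obtained as in \cite{DL}, by Euclidean mollification of $b$ and weak compactness; the contact structure plays no role here. They are nonnegative if the datum is, and their supremum grows at most by the factor $\exp\int_0^T\|\dive b_t\|_\infty\,dt$.

For uniqueness, let $f$ be a solution with zero initial datum. Extend $f$, $b$ and $A$ by $0$ for $t<0$. Then \eqref{eq:transport} holds in $(-1,T)\times\R^n$ with $c=-f\dive b$, and Theorem \ref{teo:main} gives
\[
\partial_t(f^2)+\dive(f^2b)=-f^2\dive b.
\]
We test this equation with standard cutoff functions $\varphi(x/R)$. The growth condition and $f^2\in L^\infty(0,T;L^1\cap L^\infty)$ make the term containing their gradient vanish as $R\to\infty$. Hence, for a.e.\ $t$,
\[
\int f_t^2\,d\Leb^n\leq\int_0^t\|\dive b_r\|_\infty\int f_r^2\,d\Leb^n\,dr,
\]
and $f=0$ by Gronwall's lemma. The statement about the flow follows from the result quoted above.
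\end{proof}

Let us finally make Theorem \ref{teo:main} explicit in the Heisenberg group $\mathbb H^d$. With the normalization of \cite{ASVV}, the left-invariant frame $X_1,\dots,X_{2d},T$ has $[X_{d+j},X_j]=4T$ as its only nontrivial relations. The contact vector field generated by a function $\psi$ is
\[
b_\psi=\sum_{j=1}^d\big((X_{d+j}\psi)X_j-(X_j\psi)X_{d+j}\big)-4\psi\,T.
\]
A direct computation gives
\[
[X_i,b_\psi]=\sum_{j=1}^d\big((X_iX_{d+j}\psi)X_j-(X_iX_j\psi)X_{d+j}\big),\qquad\dive b_\psi=-4(d+1)\,T\psi.
\]

\begin{corollary}\label{cor:heisenberg}
Assume that $\psi$, $X_i\psi$ and $T\psi$ belong to $L^1_{loc}(I\times\mathbb H^d)$. Assume also that the derivatives $X_iX_j\psi_t$ are Radon measures whose total variations on compact sets are locally integrable in time. Then $b_\psi$ has the renormalization property for locally bounded solutions.
\end{corollary}

In \cite{ASVV} the derivatives $X_iX_j\psi$ are required to be integrable functions. Corollary \ref{cor:heisenberg} allows both jumps and Cantor parts in the horizontal gradient of $\psi$. It applies, for instance, to every continuous horizontally convex function $\psi$ on $\mathbb H^d$: by \cite{GM}, its second horizontal derivatives are Radon measures and $T\psi\in L^2_{loc}$.

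\appendix
\section{Proofs of two results on coordinates and controls}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
Write $F_x^*X_j=\sum_k\alpha_{jk}(x,y)\,\partial_{y_k}$, where the coefficients are smooth in $(x,y)$. The $k$-th component of $X_j^{x,\eps}(z)$ is $\eps^{1-w_k}\alpha_{jk}(x,\delta_\eps z)$. By (F2) it has a finite limit as $\eps\to0$, for every $(x,z)$. Hence the derivatives of order less than $w_k-1$ of the smooth function $\eps\mapsto\alpha_{jk}(x,\delta_\eps z)$ vanish at $\eps=0$, for every $(x,z)$. By Taylor's formula with integral remainder, its quotient by $\eps^{w_k-1}$ is smooth in $(x,z,\eps)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:charts}]
Let the group have dimension $d$, and let $e_1,\dots,e_m$ be the given basis of the first layer. The classical proof of the Chow-Rashevsky theorem (see \cite{Bellaiche}) provides indices $j_1,\dots,j_d$ and a point $r^0\in\R^d$ at which the map
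\[
r\longmapsto\exp(r_1e_{j_1})\cdots\exp(r_de_{j_d})
\]
has invertible differential. Every element of the group is a finite product of exponentials of horizontal vectors. Multiplying on the right by a fixed product of this kind, we can arrange that the value at $r^0$ is any prescribed point $z_0$. The resulting map is the endpoint of a curve whose control is constant on each interval of a fixed partition of $(0,1)$ and depends affinely on $r$. By the inverse function theorem, $r$ is a smooth function of the endpoint near $z_0$. This gives a control chart.
\end{proof}

\end{document}
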